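\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sW}{\mathscr W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
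\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ug}{\mathrm U(\mathfrak g)}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Logarithms of minors and the locally analytic socle for $\GL_n(\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
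\begin{abstract}
We give a short proof of Ding's theorem on Breuil's locally analytic socle conjecture for $\GL_n(\Q_p)$, by multiplying a classical eigenform by the logarithm of a minor. The proof needs no multiplicity one theorem, hence fewer global hypotheses, and for every $n$ it produces all the predicted constituents attached to simple reflections.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this note is to prove the main theorem of \cite{Ding}, in a stronger form, by a direct construction. We begin with the conjecture behind that theorem and the known results, and then outline the argument.

Let $F/F^+$ be a CM extension with $p$ totally split in $F$, let $G$ be a definite unitary group in $n$ variables for $F/F^+$, and fix a place $\tilde u$ of $F$ above $p$. Let $\rho$ be an absolutely irreducible $p$-adic representation of $\Gal(\overline F/F)$ coming from an automorphic form on $G$, whose restriction $\rho_{\tilde u}$ at $\tilde u$ is crystalline and very regular (Hyp.~\ref{hyp}). The $\rho$-eigenspace in the $p$-adic automorphic forms on $G$ is a Banach representation $\widehat\Pi(\rho)$ of $\GL_n(\Q_p)$. The refinements of $\rho_{\tilde u}$ are indexed by $w\in S_n$, and a permutation $w^{\alg}(w)$ records the position of the refinement $w$ relative to the Hodge filtration. Breuil attached to $\rho_{\tilde u}$ irreducible locally analytic representations $C(w^{\alg},w)$, for $w^{\alg},w\in S_n$ (cf.\ \eqref{eq:C}).

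\begin{conjecture}[{\cite{BrI}, \cite[Conj.~5.3]{BrII}}]\label{conj}
The representation $C(w^{\alg},w)$ embeds in $\widehat\Pi(\rho)$ exactly when $w^{\alg}\le w^{\alg}(w)$ in the Bruhat order.
\end{conjecture}

Consider the global hypothesis
\begin{itemize}
\item[$(*)$] either $n\le 3$, or else $F/F^+$ is unramified, $G$ is quasi-split at every finite place, and the level is hyperspecial at every inert place.
\end{itemize}
Under $(*)$, Breuil showed that if $w^{\alg}(w)\neq1$, then some $C(w^{\alg},w)$ with $w^{\alg}\ne1$ embeds \cite[Thm.~1.2]{BrII}. Ding refined this as follows. For a set $I$ of simple roots, let $\sW_I\subset S_n$ be the subgroup generated by the corresponding reflections.

\begin{theorem}[{\cite[Thm.~4.4]{Ding}}]\label{thm:ding}
Assume $(*)$. If $w^{\alg}(w)\notin\sW_I$, then $C(w^{\alg},w)$ embeds in $\widehat\Pi(\rho)$ for some $w^{\alg}\neq1$ which indexes a constituent of the generalized Verma module attached to $I$.
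\end{theorem}

For $n=3$ this settles Conj.~\ref{conj} when $w^{\alg}$ is a simple reflection \cite[Thm.~1.3]{Ding}; for $n\ge4$ it does not always identify $w^{\alg}$. Breuil, Hellmann and Schraen later obtained all the predicted constituents, using patching and a local model of the trianguline variety \cite[Thm.~1.3]{BHS3}. They work under the Taylor--Wiles hypotheses (in particular $p>2$ and an adequate residual image), so their result does not contain Thm.~\ref{thm:ding}. We prove the following, with neither $(*)$ nor any assumption on the residual representation.

\begin{theorem}[cf.\ Thm.~\ref{thm:main}, Cor.~\ref{cor:ding}]\label{thm:intro}
If $s$ is a simple reflection and $s\le w^{\alg}(w)$, then $C(s,w)$ embeds in $\widehat\Pi(\rho)$. In particular, Thm.~\ref{thm:ding} holds without $(*)$, and with $w^{\alg}$ a simple reflection.
\end{theorem}

Let us outline the proof for $s=(a\ \,a+1)$. Let $f$ be a classical eigenform attached to $(\rho,w)$, let $\lambda$ be its weight, and let $\fm$ be its annihilator in the Hecke algebra, the operators at $p$ included. For a diagonal matrix $X$, put $\omega(X):=X_{11}+\dots+X_{aa}$.

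\subsection*{The logarithm of a minor}
Forms on $G$ are functions on finitely many orbits of the Iwahori subgroup. So we can multiply $f$ by the logarithm $\ell$ of the upper left $a\times a$ minor. Projecting $\ell f$ to the generalized eigenspace for $\fm$, we get a form $g$ with
\[
(X-\lambda(X))\,g=\omega(X)f\qquad\text{for all diagonal }X\in\mathfrak{gl}_n
\]
(Prop.~\ref{prop:g}). The forms in $\fm g$ then have weight exactly $\lambda$.

\subsection*{Ramification}
If $s\le w^{\alg}(w)$, there is an $X$ with $\omega(X)\ne0$ such that $X-\lambda(X)$ vanishes on all the forms killed by $\fm^2$ (Prop.~\ref{prop:ram}). Hence $\fm^2g\neq0$. The Hecke algebra acts by scalars on the classical part of the generalized eigenspace, so $\fm g$ contains a non-classical form.

\subsection*{Companion forms}
The differential equations satisfied by $\ell$ force a single theta operator $\theta$ to be non-zero on such a form, and force the image to generate a simple $\mathfrak{gl}_n$-module (Prop.~\ref{prop:log}). Any eigenvector in $\theta(\fm g)$ then gives $C(s,w)$, by Breuil's adjunction formula.

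\subsection*{Relation to earlier work}
Ding introduces subfunctors of the Jacquet--Emerton functor attached to parabolic subgroups, proves an adjunction formula for them, and builds from them closed subspaces of the eigenvariety. For these subspaces he proves a classicality criterion, the density of classical points, and an \'etaleness criterion modelled on \cite{Che11}. The last step rests on multiplicity one, which is the reason for $(*)$. None of these steps is needed here, and we use no result of \cite{Ding}. What we quote is used in his proof too, directly or through \cite{Berg17}: classical local-global compatibility, the usual eigenvariety (Thm.~\ref{thm:eigen}), the Orlik--Strauch representations with the adjunction formula for the Borel subgroup (Thm.~\ref{thm:adj}), and general $p$-adic Hodge theory in families.

Several of the ideas are borrowed. Deducing companion forms from the ramification of the weight map is the strategy of \cite{Berg14} and \cite{BrII}. Moving the weight only along the centre of a Levi subgroup is Ding's idea. Prop.~\ref{prop:ram} is a special case of a theorem of Bergdall and Breuil (\cite[Thm.~B]{Berg17}, \cite[Thm.~9.7]{BrII}); we include a proof, by Kisin's method of crystalline periods as developed in \cite{BC} and \cite{KPX}. Multiplication by $\ell$ is a first order analogue of Coleman's multiplication by the Eisenstein family \cite{Col}. Infinitesimal deformations of Verma modules and of parabolic inductions are used, together with patching, in \cite{HHS} and \cite{BD}. What is added here is the construction of the companion form inside $\theta(\fm g)$.

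\section{Locally analytic representations and logarithms of minors}\label{sec:rep}
Let $E$ be a finite extension of $\Q_p$. Let $B=TN$ and $\overline B=T\overline N$ be the upper and lower triangular subgroups of $\GL_n$, let $\fg,\fb,\overline\fb,\ft,\fn$ be the Lie algebras over $E$ of $\GL_n,B,\overline B,T,N$, and let $e_{ij}\in\fg$ be the elementary matrices. The simple roots $\alpha_i$ and their reflections $s_i$ are indexed by $\Delta:=\{1,\dots,n-1\}$. For $\tau\in S_n$ put $\tau\cdot\mu:=\tau(\mu+\varrho)-\varrho$, where $\varrho$ is half the sum of the positive roots. An integral weight $\mu$ gives an algebraic character $\chi_\mu$ of $B$, a Verma module $M(\mu)$, and its simple quotient $L(\mu)$. We write $\overline L(-\mu)$ for the simple module of highest weight $-\mu$ with respect to $\overline\fb$. A \emph{singular} vector is a non-zero $\ft$-eigenvector killed by $\fn$.

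Fix a dominant integral weight $\lambda=(\lambda_1,\dots,\lambda_n)$ and $a\in\Delta$, and put
\[
\theta_i:=e_{i+1,i}^{\lambda_i-\lambda_{i+1}+1}\in\Ug,\qquad \theta:=\theta_a,\qquad s:=s_a,\qquad \omega(X):=X_{11}+\dots+X_{aa}\quad(X\in\ft).
\]
If $v^+$ is the canonical generator of $M(\lambda)$, then $\theta_iv^+$ is singular of weight $s_i\cdot\lambda$, and these vectors generate the kernel of $M(\lambda)\to L(\lambda)$ \cite[\S1.4, \S2.6]{Hum}. Since $\lambda-s_i\cdot\lambda$ is a positive multiple of $\alpha_i$, the weights $s_i\cdot\lambda$ are pairwise incomparable.

\subsection{Hecke operators and the adjunction formula}
Put $N_0:=N(\Z_p)$ and $T^+:=\{t\in T(\Q_p)\mid tN_0t^{-1}\subset N_0\}$. Let $\delta_B$ be the modulus character, so that $\delta_B(t)=[N_0:tN_0t^{-1}]^{-1}$ for $t\in T^+$. For a locally analytic representation $V$ of $\GL_n(\Q_p)$, the monoid $T^+$ acts on $V^{N_0}$ by
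\[
\pi_tv:=\delta_B(t)\sum_{\nu\in N_0/tN_0t^{-1}}\nu t\,v .
\]
This action extends that of $T(\Z_p)$, and so commutes with that of $\ft$. Let $\cF_{\overline B}^{\GL_n}$ be the functor of Orlik and Strauch \cite{OS}.

\begin{theorem}[{\cite[\S4]{BrII}, \cite[Lem.~5.2.1]{BHS3}}]\label{thm:adj}
Let $V$ be the space of locally analytic vectors of an admissible Banach representation of $\GL_n(\Q_p)$, $\mu$ an integral weight, and $\psi$ a smooth character of $T(\Q_p)$. Suppose that $v\in V^{N_0}$ satisfies $\Ug v\cong L(\mu)$ and $\pi_tv=(\psi\chi_\mu)(t)v$ for all $t\in T^+$. Then
\[
\Hom_{\GL_n(\Q_p)}\big(\cF_{\overline B}^{\GL_n}(\overline L(-\mu),\psi\delta_B^{-1}),V\big)\ne0 .
\]
\end{theorem}
(The formula in \emph{loc.\ cit.}\ identifies this space with the $\psi$-eigenspace of $T^+$ in $\Hom_\fg(L(\mu),V)^{N_0}$, and $v$ defines a non-zero element of that eigenspace.) We also need the usual commutation rule for theta operators.

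\begin{lemma}\label{lem:theta}
If $v\in V^{N_0}$ has weight $\lambda$, then $\theta v\in V^{N_0}$, and $\pi_t\theta v=\chi_{s\cdot\lambda-\lambda}(t)\,\theta\pi_tv$ for $t\in T^+$.
\end{lemma}
\begin{proof}
For the algebraic action of $B$ on $M(\lambda)$, the vectors $v^+$ and $\theta v^+$ are eigenvectors with characters $\chi_\lambda$ and $\chi_{s\cdot\lambda}$. Hence, for $b\in B(\Q_p)$, the element $\Ad(b)\theta-\chi_{s\cdot\lambda-\lambda}(b)\theta$ kills $v^+$. It therefore kills $bv$, which has weight $\lambda$ and is killed by $\fn$. So $b\theta v=\chi_{s\cdot\lambda-\lambda}(b)\,\theta bv$, which gives both assertions.
\end{proof}

\subsection{The logarithm of a minor}
Let $\det_a$ be the upper left $a\times a$ minor. On the $\Q_p$-points of the big cell $\overline BN$, put
\[
\ell:=\log\circ\det\nolimits_a\qquad(\log p:=0).
\]
Then $\ell(\overline bxb)=\ell(\overline b)+\ell(x)+\ell(b)$ for $\overline b\in\overline B(\Q_p)$ and $b\in B(\Q_p)$. We let $\fg$ and $B(\Q_p)$ act on functions on the big cell through right translation. Let $\cP\cong E[N]$ be the space of regular functions on $\overline BN$ that are left invariant under $\overline B$. It is a direct sum of weight spaces, and $\cP^\fn=E$. For $X\in\fg$ we have $X\ell=(X\det_a)/\det_a\in\cP$. So $\cL:=E\ell\oplus\cP$ is stable under $\fg$ and $B(\Q_p)$, and $\cL/\cP$ is the trivial module.

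Let $v_\lambda$ be a highest weight vector of $L(\lambda)$. In $\cL\otimes_EL(\lambda)$, put $q:=\ell\otimes v_\lambda$ and $q_0:=1\otimes v_\lambda$, so that
\begin{equation}\label{eq:q}
bq=\chi_\lambda(b)\big(q+\ell(b)q_0\big)\quad(b\in B(\Q_p)),\qquad (X-\lambda(X))q=\omega(X)q_0\quad(X\in\ft).
\end{equation}
Let $\fa\subset\Ug$ be the left ideal annihilating $q$.

\begin{proposition}\label{prop:log}
(1) The left ideal $\fa$ is stable under $\Ad B(\Q_p)$.

(2) Let $v$ be a vector of weight $\lambda$ in a $\fg$-module, with $\fa v=0$. If $\theta v=0$, then $\Ug v$ is a quotient of $L(\lambda)$. If $\theta v\ne0$, then $\Ug\theta v\cong L(s\cdot\lambda)$.
\end{proposition}
\begin{proof}
(1) The $\fg$-linear map $\cL\to\cL/\cP\cong E\subset\cL$ sends $\ell$ to $1$, so $\fa$ kills $q_0$. By \eqref{eq:q}, it kills $bq$ for all $b\in B(\Q_p)$.

(2) We have $\fn\subset\fa$. For $i\neq a$ we have $e_{i+1,i}\ell=0$, hence $\theta_i\in\fa$. The first assertion thus follows from the presentation of $L(\lambda)$ recalled above.

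By \eqref{eq:q}, $\Ug q$ contains $\Ug q_0=1\otimes L(\lambda)$, and the map $\Ug q\to\Ug v$ sending $q$ to $v$ vanishes on this submodule. So $\Ug\theta v$ is a quotient of $M:=\Ug\theta\overline q$, where $\overline q$ is the image of $q$ in $(\cL/E)\otimes L(\lambda)$. As $\overline q$ is singular of weight $\lambda$, the module $M$ is a quotient of $M(s\cdot\lambda)$. As $\theta v_\lambda=0$, it lies in $(\cP/E)\otimes L(\lambda)$. To see that $M$ is simple, it suffices to show that every singular vector $m\in M$ has weight $s\cdot\lambda$.

Write $m=\sum_j\xi_j\otimes v_j$, where $(v_j)$ is a basis of weight vectors of $L(\lambda)$. Among the $j$ with $\xi_j\ne0$, choose one for which the weight $\mu$ of $v_j$ is minimal. Then $\xi_j$ is singular in $\cP/E$. Lift it to a weight vector of $\cP$. Since $\cP^\fn=E$, some $e_{i,i+1}$ sends this lift to a non-zero constant. Thus $\xi_j$ has weight $-\alpha_i$, and $m$ has weight $\mu-\alpha_i=\mu+s_i\varrho-\varrho$. By Harish-Chandra's theorem this weight is also $\tau\cdot\lambda$ for some $\tau\in S_n$, whence
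\[
\lambda+\varrho=\tau^{-1}\mu+\tau^{-1}s_i\varrho .
\]
But $\tau^{-1}\mu\le\lambda$ and $\tau^{-1}s_i\varrho\le\varrho$, so both are equalities, and $\tau=s_i$. Finally $s_i\cdot\lambda$ is a weight of $M$, so $s_i\cdot\lambda\le s\cdot\lambda$, which forces $i=a$.
\end{proof}

\section{Generalized eigenforms and eigenvarieties}
\subsection{Notation and preliminaries}\label{sec:not}
Our global setting is that of \cite{Ding}. Let $F$ be a CM field in which $p$ splits totally, $F^+$ its maximal totally real subfield, and $G$ a unitary group over $F^+$, compact at infinity, with $G\times_{F^+}F\cong\GL_n$. Fix a place $u|p$ of $F^+$ and a place $\tilde u|u$ of $F$, and use them to identify $G(F_u^+)$ with $\GL_n(\Q_p)$. Let $U^p=\prod_{v\nmid p}U_v$ be a tame level. Let $U_p^u$ be a maximal compact subgroup and $W_p^u$ an irreducible algebraic representation of $\prod_{v|p,\,v\ne u}G(F_v^+)$, and put $U^u:=U^pU_p^u$. The field $E$ is taken large enough. Writing $\mathcal C$ for continuous functions, put
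\[
\widehat S:=\Big(\mathcal C\big(G(F^+)\backslash G(\bA_{F^+}^\infty)/U^p,E\big)\otimes_EW_p^u\Big)^{U_p^u}.
\]
This is an admissible unitary Banach representation of $\GL_n(\Q_p)$. From now on $V:=\widehat S_{\an}$ is its space of locally analytic vectors; the subscript ``$\lalg$'' denotes locally algebraic vectors.

Let $\bT$ be the $E$-algebra of spherical Hecke operators at the places $v\nmid p$ that split in $F$ and where $U_v$ is maximal. Let $\rho:\Gal(\overline F/F)\to\GL_n(E)$ be continuous, unramified above these places, and such that $\rho^c\cong\rho^\vee\otimes\varepsilon^{1-n}$. Here $\varepsilon$ is the cyclotomic character, whose Hodge--Tate weight is taken to be $-1$. Let $\fm_\rho\subset\bT$ be the maximal ideal modulo which the Hecke polynomials $\sum_j(-1)^j(\mathrm N\tilde v)^{j(j-1)/2}T_{\tilde v}^{(j)}Y^{n-j}$ become the characteristic polynomials of the geometric Frobenius elements on $\rho$. Put $\widehat\Pi(\rho):=\widehat S[\fm_\rho]$, where brackets denote the subspace killed by an ideal. We assume throughout:

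\begin{hypothesis}\label{hyp}
The representation $\rho$ is absolutely irreducible, $\widehat\Pi(\rho)_{\lalg}\ne0$, and $\rho_{\tilde u}$ is crystalline and \emph{very regular}. The last condition means that the Hodge--Tate weights $h_1<\dots<h_n$ are distinct, that the eigenvalues $\phi_1,\dots,\phi_n$ of $\varphi$ on $D_{\cris}(\rho_{\tilde u})$ satisfy $\phi_i/\phi_j\notin\{1,p\}$ for $i\ne j$, and that, for any numbering, $\phi_1\cdots\phi_i$ is a simple eigenvalue of $\varphi$ on $\wedge^iD_{\cris}(\rho_{\tilde u})$ for all $i$.
\end{hypothesis}

\begin{remark}
Absolute irreducibility is not repeated in the statement of \cite[Thm.~4.4]{Ding}. It is a hypothesis of the two results from which that theorem is deduced \cite[Prop.~3.20, Thm.~3.23]{Ding}, and we regard it as part of the statement. Like Ding, we use the condition on simple eigenvalues only for the numbering given by the refinement under study.
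\end{remark}

Fix $w\in S_n$ and $a\in\Delta$. Let $D_i\subset D_{\cris}(\rho_{\tilde u})$ be the sum of the eigenlines for $\phi_{w^{-1}(1)},\dots,\phi_{w^{-1}(i)}$. The permutation $w^{\alg}(w)$ is characterized by the property that, for every $i$, the Hodge filtration on $D_i$ jumps at the $h_{w^{\alg}(w)^{-1}(j)}$ with $j\le i$. (For the equivalent definition by triangulations, see \cite[\S2.4]{BC}.) We have $s_a\le w^{\alg}(w)$ if and only if $w^{\alg}(w)$ does not preserve $\{1,\dots,a\}$, that is,
\begin{equation}\label{eq:r}
s_a\le w^{\alg}(w)\iff r:=\sum_{i\le a}\big(h_{w^{\alg}(w)^{-1}(i)}-h_i\big)>0 .
\end{equation}
Let $\unr(c)$ be the unramified character of $\Q_p^\times$ sending $p$ to $c$, and put
\[
\lambda_i:=i-1-h_i,\qquad \psi_w:=\bigotimes_{i=1}^n\unr\big(\phi_{w^{-1}(i)}p^{i-n}\big),\qquad\chi:=\psi_w\chi_\lambda .
\]
We use the notation of \S\ref{sec:rep} for these $\lambda$ and $a$. The commutative algebra $\cH:=\bT[T^+]$ acts on $V^{N_0}$. Let $\fm\subset\cH$ be the maximal ideal generated by $\fm_\rho$ and the $\pi_t-\chi(t)$. Let $K\subset\GL_n(\Z_p)$ be the group of matrices that are upper triangular modulo $p$; it lies in the big cell.

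\begin{lemma}\label{lem:cl}
(1) A locally algebraic vector of $V^{N_0}$ that is killed by a power of $\fm$ is killed by $\fm$.

(2) There is a $K$-equivariant map $\iota:L(\lambda)\to V$ such that $f:=\iota(v_\lambda)$ is non-zero and killed by $\fm$.
\end{lemma}
\begin{proof}
The algebra $\bT$ acts semisimply on $V_{\lalg}$, and by classical local-global compatibility $\widehat\Pi(\rho)_{\lalg}$ is a direct sum of copies of $\sigma\otimes L(\lambda)$, where $\sigma$ is the irreducible smooth representation $(\Ind_{\overline B}^{\GL_n}\psi_w\delta_B^{-1})^\infty$ (cf.\ \cite[\S5, \S6]{BrII}). We have $(\sigma\otimes L(\lambda))^{N_0}=\sigma^{N_0}\otimes v_\lambda$. The projection of $\sigma^{N_0}$ to the Jacquet module $\sigma_N$ is $T^+$-equivariant, each vector in its kernel is killed by some $\pi_t$, and it induces an isomorphism $\sigma^K\cong\sigma_N$ \cite[\S2]{Cas}. Both assertions follow, because $\sigma_N$ is the direct sum of the $n!$ distinct characters $\psi_{w'}$, $w'\in S_n$.
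\end{proof}

\subsection{A generalized eigenform}
Fix $\iota$ and $f$ as in Lem.~\ref{lem:cl}. By Prop.~\ref{prop:log}~(1), the vectors of $V^{N_0}$ killed by $\fa$ form an $\cH$-submodule.

\begin{proposition}\label{prop:g}
There exists $g\in V^{N_0}$, killed by $\fa$ and by a power of $\fm$, such that
\begin{equation}\label{eq:g}
(X-\lambda(X))\,g=\omega(X)f\qquad\text{for all }X\in\ft .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: multiplication by $\ell$.} The space $G(F^+)\backslash G(\bA_{F^+}^\infty)/U^u$ is a finite disjoint union of orbits $x_jK\cong\Gamma_j\backslash K$, with $\Gamma_j$ finite. A continuous function $\xi$ on $K$ gives a function $\tilde\xi$ on this space, by $\tilde\xi(x_jk):=|\Gamma_j|^{-1}\sum_{\gamma\in\Gamma_j}\xi(\gamma k)$. The rule $\xi\otimes v\mapsto\tilde\xi\,\iota(v)$ is continuous and $K$-equivariant. So it defines a map $\cL\otimes L(\lambda)\to V$ commuting with $\fg$ and $B(\Z_p)$, which sends $q_0$ to $f$. By \eqref{eq:q}, the image $g_0=\tilde\ell f$ of $q$ satisfies
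\begin{equation}\label{eq:g0}
\fa g_0=0,\qquad bg_0=\chi_\lambda(b)\big(g_0+\ell(b)f\big)\quad(b\in B(\Z_p)).
\end{equation}

\emph{Step 2: a compact operator.} This step is the standard compactness of $U_p$ (cf.\ \cite[\S4]{Che04}). Let $K_1\subset K$ consist of the matrices that are unipotent modulo $p$. The coordinates $k_{ij}$ for $i<j$ and $(k_{ij}-\delta_{ij})/p$ for $i\ge j$ identify $K_1$ with $\Z_p^{n^2}$. Let $V^\circ\subset V$ be the space of forms $v$ such that, for every $x\in G(\bA_{F^+}^\infty)$, the function $k\mapsto v(xk)$ on $K_1$ is a power series converging on the closed unit polydisc. The Gauss norms at finitely many $x$ make $V^\circ$ a Banach space, on which $\bT$ and $\fg$ act continuously. It contains $f$. It also contains $g_0$, since for $\gamma\in K$ the function $\det_a(\gamma k)/\det_a(\gamma)$ is $1$ plus $p$ times an integral polynomial in the coordinates of $k$.

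Let $\beta:K_1=(K_1\cap\overline B)N_0\to K_1\cap\overline B$ be the projection, which is rigid analytic by Gaussian elimination. For $v\in V^{N_0}$, $t\in T^+$ and $k\in K_1$ we have
\begin{equation}\label{eq:Up}
(\pi_tv)(xk)=\delta_B(t)\sum_{\nu\in N_0/tN_0t^{-1}}v\big(x\nu t\cdot t^{-1}\beta(\nu^{-1}k)\,t\big).
\end{equation}
Indeed, define $\nu'\in N_0$ by $k\nu'=\nu\beta(\nu^{-1}k)$, so that the term indexed by $\nu$ is $v(xk\nu't)$. The group $K':=K_1\cap tK_1t^{-1}$ equals $(K_1\cap\overline B)\,tN_0t^{-1}$. Hence $N_0/tN_0t^{-1}=K_1/K'$ and $k\nu'K'=\nu K'$, so $\nu'$ runs through a set of representatives when $\nu$ does.

By \eqref{eq:Up}, $\cH$ preserves $(V^\circ)^{N_0}$. It therefore preserves the closed subspace
\[
\cB_0:=\{v\in V^\circ\mid\fa v=0,\ bv=\chi_\lambda(b)v\text{ for all }b\in B(\Z_p)\}.
\]
Take $t_0:=\diag(p^{n-1},\dots,p,1)$. For $v\in\cB_0$, the diagonal part of $\beta(\nu^{-1}k)$ comes out of \eqref{eq:Up} through $\chi_\lambda$. So on $\cB_0$ the operator $\pi_{t_0}$ factors through the restriction of finitely many power series from the polydisc $\overline N(p\Z_p)$ to the smaller polydisc $\overline N(p^2\Z_p)$. Thus it is compact.

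\emph{Step 3: projection.} By \eqref{eq:g0} and $\fm f=0$, we have $\fm g_0\subset\cB_0$. So $\cB:=\cB_0\oplus Eg_0$ is an $\cH$-module with $\cB/\cB_0\cong\cH/\fm$, and $\pi_{t_0}$ is compact on $\cB$. Riesz theory \cite[Prop.~12]{Serre} gives $\cB=\cB'\oplus\cB''$, where $\cB'$ is the finite dimensional generalized kernel of $\pi_{t_0}-\chi(t_0)$, and this operator is invertible on $\cB''$. As it belongs to $\fm$, we get $\cB''\subset\cB_0$. Hence the $\cH$-module $\cB'$ maps onto $\cB/\cB_0$, and so does its $\fm$-primary component. Any $g\in g_0+\cB_0$ in this component has the required properties.
\end{proof}

\subsection{Eigenvarieties}
We only use the usual eigenvariety, namely the support of the coherent sheaf dual to the Jacquet--Emerton module $J_B(V)$ \cite[\S2.3]{Em1}. The form $f$ defines a classical point $z$ on it. The following standard facts describe a small affinoid neighbourhood $\Spm A$ of $z$.

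\begin{theorem}[{cf.\ \cite{Che04}, \cite[Ch.~7]{BC}, \cite[\S7]{BrII}}]\label{thm:eigen}
There exist a reduced affinoid $E$-algebra $A$, an $E$-point $z$ of $\Spm A$ with maximal ideal $\fm_z$, a continuous character $\chi_A=\bigotimes_i\chi_{A,i}:T(\Q_p)\to A^\times$, and a continuous representation $\rho_A:\Gal(\overline{\Q}_p/\Q_p)\to\GL_n(A)$, such that:
\begin{enumerate}
\item $\chi_A$ and $\rho_A$ specialize at $z$ to $\chi$ and $\rho_{\tilde u}$;
\item $V^{N_0}[\fm^2]$ is an $A/\fm_z^2$-module on which $T^+$ acts through $\chi_A$;
\item for $y$ in a Zariski-dense subset $Z\subset\Spm A$, the specialization $\rho_y$ is crystalline, and
\[
\chi_{y,i}=\unr\big(\phi_i(y)p^{i-n}\big)\,x^{i-1-h_i(y)},
\]
where $h_1(y)<\dots<h_n(y)$ are its Hodge--Tate weights and $\phi_1(y),\dots,\phi_n(y)$ are its Frobenius eigenvalues in some order.
\end{enumerate}
\end{theorem}

Property (2) comes from the construction, since $V^{N_0}[\fm^2]=J_B(V)[\fm^2]$ \cite[\S3.2]{Em2} and $\fm$ generates the maximal ideal at $z$. Property (3) is the accumulation of classical crystalline points at $z$. Reducedness is \cite[Prop.~3.9]{Che05}; see \cite[Cor.~3.20]{BHS1} for the same argument in Emerton's framework. The representation $\rho_A$ is the restriction at $\tilde u$ of a representation of $\Gal(\overline F/F)$, obtained from the pseudocharacter of \cite[Prop.~7.1.1]{Che04} because $\rho$ is absolutely irreducible. None of this requires $(*)$.

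\subsection{Families of Galois representations and ramification}
\begin{proposition}[{cf.\ \cite[Thm.~B]{Berg17}, \cite[Thm.~9.7]{BrII}}]\label{prop:ram}
If $s_a\le w^{\alg}(w)$, there exists $X\in\ft$ with $\omega(X)\neq0$ such that $X-\lambda(X)$ kills $V^{N_0}[\fm^2]$.
\end{proposition}
\begin{proof}
Put $R:=A/\fm_z^2$ and $\mathbf h_i:=i-1-\wt(\chi_{A,i})\in A$, where $\wt$ is the derivative at $1$. For $J\subset\{1,\dots,n\}$ of cardinality $a$, put $\kappa_J:=\sum_{i\in J}\mathbf h_i-\sum_{i\le a}\mathbf h_i$. We shall find a $J$ such that $\kappa_J=r$ in $R$, where $r>0$ is the integer of \eqref{eq:r}. This suffices. Indeed, $J$ then differs from $\{1,\dots,a\}$, so $X:=\sum_{i\le a}e_{ii}-\sum_{i\in J}e_{ii}$ has $\omega(X)\ne0$. By Thm.~\ref{thm:eigen}~(2), $X$ acts on $V^{N_0}[\fm^2]$ as $\kappa_J$ plus an integer. This element of $R$ is a constant, so it equals its value $\lambda(X)$ at $z$.

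Define
\[
\eta(x):=\prod_{i\le a}\chi_{A,i}(x)x^{1-i}\quad(x\in\Z_p^\times),\qquad
\Phi:=\prod_{i\le a}\chi_{A,i}(p)p^{n+1-2i},\qquad
Q:=(\wedge^a\rho_A)\otimes(\eta\circ\varepsilon)^{-1}.
\]
For $y\in Z\cup\{z\}$, the representation $Q_y$ is crystalline with Hodge--Tate weights $\kappa_J(y)\ge0$, and $\Phi(y)$ is an eigenvalue of $\varphi$ on $D_{\cris}(Q_y)$. At $z$ the eigenspace is, by Hyp.~\ref{hyp}, the line obtained by twisting $\wedge^aD_a$. A generator $d$ of this line lies in $\Fil^r$ but not in $\Fil^{r+1}$.

\emph{Step 1: $d$ lifts to $D_{\cris}(Q_R)$.} Let $\cD$ be the $(\varphi,\Gamma)$-module $D_{\rig}(Q)$ with its Frobenius divided by $\Phi$. For an Artinian quotient $A'$ of $A$, Berger's comparison theorems \cite[Thm.~3.6, \S5]{Berger} give
\[
H^0(\cD\otimes_AA')=D_{\cris}(Q_{A'})^{\varphi=\Phi}\cap\Fil^0 .
\]
The cohomology of $\cD$ is computed, compatibly with base change, by a complex of finite projective $A$-modules in degrees $0,1,2$ \cite[Thm.~4.4.3, Thm.~4.4.5]{KPX}. If $\partial$ is its first differential, the space above is thus $\Ker(\partial\otimes A')$. At $z$ this kernel is a line. Hence, over some localization $A_1=A[1/c]$ with $c(z)\neq0$, the map $\partial$ is the direct sum of an isomorphism and a map $\partial':A_1\to A_1^m$. The kernel is non-zero at every $y\in Z$, so $\partial'$ vanishes at a dense set of points. Since $A_1$ is reduced, $\partial'=0$. Therefore $\Ker(\partial\otimes R)$ maps onto $Ed$.

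\emph{Step 2: the Sen operator.} Let $\tilde d\in D_{\dR}(Q_R)$ lift $d$. The kernel $Q'$ of $Q_R\to Q_z$ is a direct sum of copies of $Q_z$, hence de Rham. If $\tilde d\in\Fil^i$ with $i<r$, then its image in $\bC_p(i)\otimes_{\Q_p}Q_R$ lies in
\[
\big(\bC_p(i)\otimes_{\Q_p}Q'\big)^{\Gal(\overline\Q_p/\Q_p)}=\gr^iD_{\dR}(Q').
\]
Subtracting an element of $D_{\dR}(Q')$ then moves $\tilde d$ into $\Fil^{i+1}$. So we may assume $\tilde d\in\Fil^r$. Its image in degree $r$ gives a vector $\xi\in\bC_p\otimes_{\Q_p}Q_R$ which is non-zero modulo $\fm_z$ and satisfies $\Theta\xi=-r\xi$, where $\Theta$ is the Sen operator.

The Sen polynomial of $\rho_A$ has coefficients in $A$ and commutes with specialization \cite{Sen}. It equals $\prod_i(Y+\mathbf h_i)$, because this holds on $Z$. The differences of the $\mathbf h_i$ are units in $R$, so $\bC_p\otimes\rho_R$ is the direct sum of the rank one $\bC_p\otimes R$-modules $\Ker(\Theta+\mathbf h_i)$. Consequently $\bC_p\otimes Q_R=\bigoplus_JM_J$, where $M_J$ is free over $R$ and $\Theta$ acts on it as $-\kappa_J$. Some component $\xi_J$ of $\xi$ is non-zero modulo $\fm_z$, and so has zero annihilator in $R$. As $(\kappa_J-r)\xi_J=0$, we conclude that $\kappa_J=r$ in $R$.
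\end{proof}

\section{Local-global compatibility}
We keep the setting of \S\ref{sec:not}, including Hyp.~\ref{hyp}. Breuil's representations \cite[\S6]{BrI} are, in the normalization of \cite{Ding},
\begin{equation}\label{eq:C}
C(w^{\alg},w):=\cF_{\overline B}^{\GL_n}\big(\overline L(-(w^{\alg}\cdot\lambda)),\psi_w\delta_B^{-1}\big).
\end{equation}
They are topologically irreducible by \cite{OS}, since no ratio $\phi_i/\phi_j$ equals $p$.

\begin{theorem}\label{thm:main}
Let $w\in S_n$ and $a\in\Delta$. If $s_a\le w^{\alg}(w)$, then $C(s_a,w)$ embeds in $\widehat\Pi(\rho)_{\an}$.
\end{theorem}
\begin{proof}
Take $g$ as in Prop.~\ref{prop:g} and $X$ as in Prop.~\ref{prop:ram}. Then $(X-\lambda(X))g=\omega(X)f\neq0$, so $\fm^2g\ne0$. By Lem.~\ref{lem:cl}~(1), some vector of $\fm g$ is not locally algebraic.

The vectors of $\fm g$ are killed by $\fa$, and they have weight $\lambda$ by \eqref{eq:g}, because $\fm f=0$. A vector of $V$ which generates a quotient of $L(\lambda)$ under $\fg$ is locally algebraic. Hence $\theta(\fm g)\ne0$, by Prop.~\ref{prop:log}~(2).

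Let $k\ge1$ be the largest integer with $\theta(\fm^kg)\ne0$, and choose $v\in\fm^kg$ with $\theta v\ne0$. Then $\theta(\fm v)=0$. Since $\theta$ commutes with $\bT$, this shows that $\theta v\in\widehat\Pi(\rho)_{\an}$. By Lem.~\ref{lem:theta}, it also shows that $\theta v$ is an $N_0$-invariant eigenvector for $T^+$, with character $\psi_w\chi_{s_a\cdot\lambda}$. By Prop.~\ref{prop:log}~(2), $\Ug\theta v\cong L(s_a\cdot\lambda)$. Now Thm.~\ref{thm:adj} gives a non-zero map $C(s_a,w)\to\widehat\Pi(\rho)_{\an}$, which is injective as its source is irreducible.
\end{proof}

We deduce \cite[Thm.~4.4]{Ding}, without $(*)$ and with no condition on $\rho$ at the other places above $p$. For $I\subset\Delta$, let $\overline\fp_I\supset\overline\fb$ be the corresponding parabolic subalgebra, and let $L_I(\lambda)'$ be the dual of the simple module of highest weight $\lambda$ over its Levi factor.

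\begin{corollary}\label{cor:ding}
Let $I\subsetneq\Delta$ and $w\in S_n$, with $w^{\alg}(w)\notin\sW_I$. There is a $w^{\alg}\ne1$, which can be taken to be a simple reflection, such that $\overline L(-(w^{\alg}\cdot\lambda))$ is a constituent of $\Ug\otimes_{\mathrm U(\overline\fp_I)}L_I(\lambda)'$ and
\[
\Hom_{\GL_n(\Q_p)}\big(C(w^{\alg},w),\widehat\Pi(\rho)_{\an}\big)\neq0 .
\]
\end{corollary}
\begin{proof}
A reduced expression of $w^{\alg}(w)$ contains some $s_a$ with $a\notin I$, and Thm.~\ref{thm:main} applies to $w^{\alg}:=s_a$. After twisting by the automorphism $X\mapsto-{}^tX$ of $\fg$, the generalized Verma module becomes $M(\lambda)/\sum_{i\in I}\Ug\theta_iv^+$ \cite[\S9.4]{Hum}. The singular vector $\theta_av^+$ is non-zero in this quotient, because $s_a\cdot\lambda\not\le s_i\cdot\lambda$ for $i\in I$. So $L(s_a\cdot\lambda)$ is one of its constituents.
\end{proof}

The converse of Thm.~\ref{thm:main} is due to Breuil. Combining the two extends \cite[Thm.~1.3]{Ding} from $n=3$ to all $n$.

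\begin{corollary}
For $a\in\Delta$, the representation $C(s_a,w)$ embeds in $\widehat\Pi(\rho)_{\an}$ if and only if $s_a\le w^{\alg}(w)$. Moreover, the direct sum of the $C(s_a,w)$ with $s_a\le w^{\alg}(w)$ embeds in $\widehat\Pi(\rho)_{\an}$.
\end{corollary}
\begin{proof}
By \cite[Thm.~1.2, \S9]{BrII}, if $C(\tau,w)$ embeds, then $\sum_{i\le a}h_{\tau^{-1}(i)}\le\sum_{i\le a}h_{w^{\alg}(w)^{-1}(i)}$. For $\tau=s_a$ this says that $r\ge h_{a+1}-h_a>0$, so $s_a\le w^{\alg}(w)$ by \eqref{eq:r}. The last assertion holds because the $C(s_a,w)$ are irreducible and pairwise non-isomorphic \cite[Lem.~6.2]{BrI}.
\end{proof}

We conclude with the case that was left open in \cite[Ex.~4.7]{Ding}.

\begin{example}
Let $n=4$, $\lambda=0$ and $I=\{1,3\}$. The generalized Verma module has three constituents, indexed by $1$, $s_2$ and $\tau:=s_2s_3s_1s_2$. When $w^{\alg}(w)\ge\tau$, Thm.~\ref{thm:ding} gives one of $C(s_2,w)$ and $C(\tau,w)$ without saying which, whereas Thm.~\ref{thm:main} gives $C(s_2,w)$.

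One can see by hand why $\tau$ does not interfere. The highest weight vector of the constituent $L(\tau\cdot0)$ has weight $(-2,-2,2,2)$ and is represented by $\mathfrak d^2v^+$, where $\mathfrak d:=e_{31}e_{42}-e_{32}e_{41}$. For a $2\times2$ matrix of variables $Y$, Cayley's identity gives
\[
\det(\partial/\partial Y)^2(\det Y)^c=c^2(c^2-1)(\det Y)^{c-2}.
\]
The right side vanishes to order two at $c=0$. Differentiating in $c$, we find $\mathfrak d^2\ell=0$, that is, $\mathfrak d^2\in\fa$.
\end{example}

\end{document}
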